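\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

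\title[Algebraic isomorphisms of tensor algebras]{Automatic continuity and algebraic isomorphisms of tensor algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tensor algebras of all second countable topological graphs up to algebraic isomorphism. Two of them are isomorphic exactly when the C*-correspondences become unitarily equivalent after edges are added at finitely many exceptional pairs of vertices. Such pairs already occur in graphs with three vertices, so a countable directed graph is not determined by the algebraic structure of its tensor algebra. For an arbitrary separable C*-correspondence, we show that the tensor algebra has a unique Banach algebra topology if and only if there is no exceptional pair.
\end{abstract}

\maketitle

\section{Introduction}

Muhly and Solel \cite{MS} attached a non-selfadjoint operator algebra, the tensor algebra, to every C*-correspondence. The correspondences of Katsura's topological graphs \cite{K} account for the classical examples, which come from dynamical systems and from directed graphs. The basic question is how much of the graph is retained by its tensor algebra. Traditionally one asks this about the underlying complex algebra, with no continuity assumed of the isomorphisms.

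For a single map, the question goes back to Arveson and Josephson \cite{Ar,AJ}, and Davidson and Katsoulis \cite{DK2} proved that the algebra determines the map up to conjugacy. For several maps they showed that it determines the system up to piecewise conjugacy \cite{DK}. Davidson and Roydor \cite{DR} extended this to local conjugacy of compact topological graphs, with a converse in dimension at most one; see also \cite{FNS}. Bilich \cite{Bil} has shown that the converse fails in general.

A finer invariant is the correspondence itself. Katsoulis and Ramsey \cite{KR}, following Kakariadis and Katsoulis \cite{KaK}, proved that it classifies the tensor algebras of unital multivariable systems up to completely isometric isomorphism. They asked whether the same is true for algebraic isomorphism. Bilich \cite{Bil} confirmed this for classical systems without fixed points.

Countable directed graphs are determined by their tensor algebras up to isometric isomorphism by Solel \cite{Sol}, and up to bounded isomorphism by Katsoulis and Kribs \cite{KK}. The latter authors proved that algebraic isomorphisms are continuous when the graph has no sinks or no sources, and they left the general case open. Automatic continuity is known for some other classes of correspondences as well \cite{DK,Dor,KS}.

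It turns out that a directed graph cannot always be recovered. Take three vertices $u,v,w$, with infinitely many edges from $w$ to $v$, infinitely many from $v$ to $u$, and $k$ edges from $w$ to $u$. The tensor algebra is
\begin{equation}\label{E:example}
 \begin{bmatrix}
 \bC & \ell^2 & (\ell^2\otimes\ell^2)\oplus\bC^k\\
 0&\bC&\ell^2\\
 0&0&\bC
 \end{bmatrix}.
\end{equation}
Products of the two copies of $\ell^2$ span only the tensors of finite rank. A linear complement of these in the corner has the dimension of the continuum for every $k$. So all of these algebras are isomorphic.

In this paper we determine exactly how far this phenomenon extends. We define \emph{wild pairs} of vertices, of which $(u,w)$ above is the simplest example. For graphs with finitely many vertices they can be found by inspection (Proposition~\ref{P:finite}). There are two main results.

The first settles the automatic continuity problem for isomorphisms of tensor algebras, over any separable coefficient algebra. If there is no wild pair, then every isomorphism from a Banach algebra onto the tensor algebra is continuous. If there is one, then the tensor algebra has a discontinuous automorphism (Theorem~\ref{T:criterion}). In particular, continuity is automatic when the correspondence is full, and when the left action is injective or is by compact operators.

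The second is the classification. Two second countable topological graphs have algebraically isomorphic tensor algebras if and only if their correspondences become unitarily equivalent after infinitely many edges are added at each of finitely many wild pairs (Theorem~\ref{T:main}). No compactness, properness or dimension hypothesis is made. When the range map is proper, as in \cite{DK,DR}, there are no wild pairs. This answers the question of Katsoulis and Ramsey for classical systems on compact metric spaces. We do not obtain a classification for general correspondences, where even bounded isomorphism is weaker than unitary equivalence \cite{Dor}.

As in \cite{DHK,KK}, we use Sinclair's stability lemma to locate the discontinuity of an isomorphism. Away from it, we differentiate the isomorphism along the base space and take a polar decomposition, an idea used for matrices in \cite{KaK,KR}. The converse needs a different method, because a discontinuous change at one pair of vertices must be propagated along all paths through that pair. We do this by showing that certain Hilbert space tensor products are free in a purely algebraic sense, by an argument in the spirit of Cohn's weak algorithm \cite{Cohn}. The resulting operation on graphs resembles the move (T) for graph C*-algebras \cite{ERS}.

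\section{Preliminaries}

Throughout, $X$ is a separable C*-correspondence over a separable C*-algebra $A$, with nondegenerate left action. Homomorphisms are linear and multiplicative, but are not assumed to be continuous. A product $MN$ of subspaces means the linear span of the products, \emph{with no closure taken}. Inner products are linear in the second variable.

Write $X^n$ for the $n$-fold interior tensor product, with $X^0=A$. We identify $X^n$ with its creation operators on the Fock module $\F(X)=\bigoplus_{n\ge0}X^n$. Thus $x^*y=\ip{x,y}$ for $x,y\in X^n$, and $x^*X^m\subset X^{m-n}$ for $m\ge n$. The tensor algebra $\T=\T(X)_+$ is the closed span of the spaces $X^n$. It is universal for completely contractive covariant representations \cite{MS}. An approximate identity for $A$ is also one for $\T$.

For $|\lambda|\le1$ there is a contractive endomorphism $\gamma_\lambda$ of $\T$ which multiplies $X^n$ by $\lambda^n$. The function $\lambda\mapsto\gamma_\lambda(t)$ is continuous on the closed disc and analytic inside. Its Taylor coefficients define contractive projections $\Phi_n$ of $\T$ onto $X^n$, and $t$ is the Ces\`aro sum of the $\Phi_n(t)$. Put
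\[
 J_n=\bigcap_{k<n}\ker\Phi_k=\ol{\spn}\,\{X^k:k\ge n\} \qand J=J_1 .
\]

A topological graph $E=(E^0,E^1,r,s)$ consists of second countable locally compact Hausdorff spaces $E^0$ and $E^1$, a continuous map $r:E^1\to E^0$ and a local homeomorphism $s:E^1\to E^0$. As in \cite{K}, we do not require $r$ to be proper. The correspondence $\X(E)$ over $A=\rC_0(E^0)$ is the completion of $\rC_c(E^1)$ for the operations
\[
 (fxg)(e)=f(r(e))\,x(e)\,g(s(e)),\qquad \ip{x,y}(v)=\sum_{s(e)=v}\ol{x(e)}y(e).
\]
Its tensor algebra is denoted by $\T(E)_+$. A unitary equivalence of $\X(E)$ and $\X(F)$ is a homeomorphism identifying $E^0$ with $F^0$, together with a unitary bimodule map. It induces a completely isometric isomorphism of the tensor algebras.

A path $\mu=e_1\cdots e_n$ satisfies $s(e_i)=r(e_{i+1})$, and runs from $s(\mu)=s(e_n)$ to $r(\mu)=r(e_1)$. Vertices are paths of length zero. A cycle is a closed path of positive length, and a loop is a cycle of length one. We write $E^n$ for the paths of length $n$, $E^*$ for all paths, and $uE^nv$, $E^*v$, and so on, when the range $u$ or the source $v$ is prescribed. Since $\X(E)^n$ consists of functions on $E^n$, an element $t\in\T(E)_+$ may be viewed as a function on $E^*$. Then
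\[
 (tt')(\mu)=\sum_{\mu=\alpha\beta}t(\alpha)t'(\beta) \qand \sum_{\mu\in E^nv}|t(\mu)|^2\le\|t\|^2 .
\]

Let $I_v$ be the ideal of functions in $A$ vanishing at $v$. Restriction identifies $\X(E)/\X(E)I_v$ isometrically with $\ell^2(E^1v)$. Hence a bounded functional $\phi$ on $\X(E)$ such that $\phi(fxg)=f(u)\phi(x)g(v)$ has the form
\begin{equation}\label{E:functional}
 \phi(x)=\sum_{e\in uE^1v}z_e\,x(e),\qquad \|z\|_2=\|\phi\| .
\end{equation}
Also, multiplication by any $h\in\rC_0(E^1)$ is a compact operator on $\X(E)$. Indeed, it is the rank one operator $x\mapsto h^{1/2}\ip{h^{1/2},x}$ if $h\ge0$ has compact support on which $s$ is injective, and such functions span a dense subspace.

We need some standard facts from automatic continuity, for which we refer to \cite{Dales}. Let $\theta$ be a homomorphism of a Banach algebra $\B$ onto a Banach algebra $\B'$. Its separating ideal $S=S(\theta)$ is the closed ideal of $\B'$ consisting of all limits of sequences $\theta(b_k)$ with $b_k\to0$. If $L$ is a bounded linear map from $\B'$ to a Banach space, then $L\theta$ is continuous if and only if $L(S)=0$. If $\theta$ is bijective, then $S(\theta^{-1})=\theta^{-1}(S)$. Sinclair's \emph{stability lemma}, in the form stated in \cite[Section~2]{KK}, says that for any sequence $(a_n)$ in $\B'$, the two sequences
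\[
 \ol{a_1a_2\cdots a_nS} \qand \ol{Sa_n\cdots a_2a_1}
\]
are eventually constant. We also use Cohen's factorization theorem. If a C*-algebra $I$ acts on a Banach module $M$, then $IM$ is closed, and every null sequence in $IM$ has the form $(fy_k)$ with $f\in I$ and $y_k\to0$.

The first part of the next lemma is essentially due to Christensen \cite{Chr} and Loy \cite{Loy}. We write $\fc$ for the cardinality of the continuum.

\begin{lemma}\label{L:analytic}
Let $\beta:Y_1\times Y_2\to N$ be a bounded bilinear map of separable Banach spaces, and let $D$ be the linear span of its range. Let $D_m$ be the set of sums of $m$ elements $\beta(a,b)$ with $\|a\|,\|b\|\le m$.
\begin{enumerate}[\em(1)]
\item If $D$ has finite codimension, then it is closed, and its unit ball is contained in some $D_m$.
\item Otherwise $D$ has codimension $\fc$.
\end{enumerate}
\end{lemma}

\begin{proof}
The results from descriptive set theory used here are in \cite{Kec}. Analytic sets have the Baire property. So by Pettis' theorem, if $M\subset N$ is analytic and not meagre, then $M-M$ is a neighbourhood of $0$.

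(1) Let $Y$ be a complement of $D$, and $Y(m)$ its ball of radius $m$. The analytic sets $D_m+Y(m)$ cover $N$. Hence some $D_{2m}+Y(2m)$ is a neighbourhood of $0$. Thus the projection onto $Y$ along $D$ is bounded, and $D_{2m}$ contains a ball of $D$. Now rescale.

(2) For any $g_1,\dots,g_{n-1}$, the subspace $D+\spn\{g_1,\dots,g_{n-1}\}$ is proper and analytic, and therefore meagre. By the Kuratowski--Ulam theorem, the analytic set of tuples $(g_1,\dots,g_n)$ for which $g_n$ lies in this subspace is meagre in $N^n$. Mycielski's theorem gives a Cantor set in $N$ whose tuples of distinct points avoid all of these meagre sets. It is linearly independent modulo $D$. Finally, $N$ has cardinality $\fc$.
\end{proof}

\section{Automatic continuity}

We first attach a directed graph to an arbitrary correspondence. A \emph{vertex} $v$ of $X$ is a closed maximal ideal $I_v$ of finite codimension in $A$. Let $\pi_v:A\to\bM_{m(v)}$ be the quotient map. The number of edges from $v'$ to $v$ is the multiplicity of $\pi_v$ in the representation of $A$ on $X\otimes_{\pi_{v'}}\bC^{m(v')}$. For $X=\X(E)$ we get back $E$, without its topology.

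Let $U$ be a finite set of vertices, let $I=\bigcap_{v\in U}I_v$, and suppose that $IX\subset XI$. Then no edge leaves $U$, and $X/XI$ is a correspondence over the finite dimensional algebra $A/I$. If $\Gamma$ is the subgraph on $U$, then
\begin{equation}\label{E:blocks}
 X^n/X^nI\;\cong\;\bigoplus_{v,v'\in U}\bM_{m(v),m(v')}\otimes\ell^2(v\Gamma^nv'),
\end{equation}
with products given by matrix multiplication and concatenation.

Dually, let $p\in A$ be a central projection with $Ap$ finite dimensional, and suppose that $pX=pXp$. Then $p=\sum_{w\in W}p_w$ for a finite set $W$ of vertices, where $A=I_w\oplus Ap_w$. No edge enters $W$. The space $pX^n$ is described as in \eqref{E:blocks}, using the subgraph $\Delta$ on $W$.

\begin{definition}
An ideal $I$ as above is \emph{terminal} if $\Gamma$ has no cycles, and in this case the vertices in $U$ are called terminal. A projection $p$ as above is \emph{initial} if $\Delta$ has no cycles, and in this case the vertices in $W$ are called initial. The sets $U$ and $W$ may be empty.
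\end{definition}

In a topological graph, $u$ is terminal when the set $r(E^*u)$ is finite and meets no cycle. Likewise $w$ is initial when $s(wE^*)$ is a finite set of isolated points which meets no cycle.

\begin{theorem}\label{T:separating}
Let $\theta$ be a homomorphism of a Banach algebra onto $\T$, with separating ideal $S$. Then there are a terminal ideal $I$ and an initial projection $p$ such that
\[
 \{a\in A:aS=0\}=I \qand \{a\in A:Sa=0\}=A(1-p).
\]
Moreover $S=Sp\subset J$, and $J_nS=SJ_n=0$ for large $n$.
\end{theorem}

\begin{proof}
A homomorphism onto a semisimple Banach algebra is continuous, by Johnson's theorem. Applying this to $\Phi_0\theta$ gives $S\subset J$.

Let $I$ and $I'$ be the left and right annihilators of $S$ in $A$. They are closed ideals. If $A/I$ were infinite dimensional, it would contain a self-adjoint element with infinite spectrum. Applying the functional calculus to a self-adjoint lift, we would obtain mutually orthogonal positive elements $b_n\in A\setminus I$ with $\|b_n\|\le2^{-n}$. Set $a_n=\sum_{k\ge n}b_k$. Then $b_na_1\cdots a_{n+1}=0$, whereas $b_na_1\cdots a_nS=b_n^{n+1}S\neq0$. This contradicts the stability lemma. Hence $I$ has finite codimension, and so does $I'$ by symmetry.

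For $x\in X^n$, we have $xS=0$ if and only if $x^*x\in I$, that is, if and only if $x\in X^nI$. Since $IXS\subset IS=0$, it follows that $IX\subset XI$. Suppose that $\Gamma$ has a cycle of length $m$. By \eqref{E:blocks}, there is $x\in X^m$ with $x^k\notin X^{km}I$ for all $k$. The spaces $\ol{x^kS}\subset J_{km}$ are then nonzero and have zero intersection, which again contradicts the stability lemma. Therefore $I$ is terminal, and $J_nS=0$ for large $n$.

Let $A_0$ be the closed ideal of $A$ generated by the elements $\ip{\Phi_k(t),\Phi_k(t)}$, for $t\in S$ and $k\ge0$. For $x\in X^n$, we have $tx=0$ exactly when $\ip{\Phi_k(t),\Phi_k(t)}x=0$ for all $k$. As $SA\subset S$, it follows that
\[
 Sx=0 \quad\text{if and only if}\quad A_0x=0 .
\]
Taking $n=0$ shows that $A_0\cap I'=0$. So $A_0$ is finite dimensional, and $A_0=Ap$ for a central projection $p$. Thus $I'=A(1-p)$ and $S=Sp$. For $x\in X$ we have $S(x-xp)=0$, whence $px=pxp$. A cycle in $\Delta$ would yield $x\in pX^m$ with $x^k\ne0$, and so $Sx^k\neq0$, for all $k$. This is impossible as before. Therefore $p$ is initial, and $SJ_n=0$ for large $n$.
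\end{proof}

For discrete graphs, the first two cases of the following are due to Katsoulis and Kribs \cite[Theorem~2.14]{KK}.

\begin{corollary}\label{C:epi}
Suppose that $X$ is full, or that the left action is injective, or that $A$ has no nonzero finite dimensional ideal. Then every homomorphism of a Banach algebra onto $\T$ is continuous.
\end{corollary}

\begin{proof}
If $S\ne0$, then $I\neq A$ and $p\ne0$. The acyclic graph $\Gamma$ has a vertex $u$ which emits no edges, so $\ip{X,X}\subset I_u$. The acyclic graph $\Delta$ has a vertex $w$ which receives no edges, so $p_wX=0$.
\end{proof}

Let $p$ be an initial projection. Let $\Tr$ be the trace on $Ap$ which takes the value $1$ on minimal projections, and put
\[
 (t,t')=\sum_{n\ge0}\Tr\ip{\Phi_n(t),\Phi_n(t')}\qquad\text{for } t,t'\in\T p .
\]
If $q\in Ap$ is a minimal projection, then $qX^nq=0$ for $n\ge1$. Therefore
\begin{equation}\label{E:hilbert}
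 t^*t'=(t,t')\,q\qquad\text{for } t,t'\in\T q .
\end{equation}
Consequently the ideal $\T p$ is a Hilbert space under an equivalent norm. It may be identified with $\F(X)p$, so left multiplication on it extends to a $*$-representation of the C*-algebra generated by $\T$.

For a vertex $u$, let $P_u$ be the orthogonal projection of $\T p$ onto the subspace annihilated by $I_u$. It is the strong limit of $1-f_k$ for an approximate identity $(f_k)$ of $I_u$. So it commutes with each $\Phi_n$, with the left action of $A$, and with right multiplications. If $I$ is a terminal ideal with vertex set $U$, then $P_U=\sum_{u\in U}P_u$ has kernel $I\T p$. In a topological graph, $\T p_w=\ell^2(E^*w)$, and $P_u$ is the restriction to paths with range $u$.

\begin{definition}
For a terminal vertex $u$ and an initial vertex $w$, let
\[
 N_{u,w}=P_u(Jp_w) \qand D_{u,w}=P_u(JJp_w).
\]
The pair $(u,w)$ is \emph{wild} if $N_{u,w}/D_{u,w}$ is infinite dimensional.
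\end{definition}

The closure of $D_{u,w}$ is $P_u(J_2p_w)$. By Lemma~\ref{L:analytic}, the pair is wild if and only if there are infinitely many edges from $w$ to $u$ or $D_{u,w}$ is not closed. In that case $N_{u,w}/D_{u,w}$ has dimension $\fc$. In a topological graph,
\begin{equation}\label{E:tame}
 \dim N_{u,w}/D_{u,w}=|uE^1w|\qquad\text{if $(u,w)$ is not wild.}
\end{equation}

\begin{theorem}\label{T:continuity}
If $X$ has no wild pair, then every isomorphism of a Banach algebra onto $\T$ is continuous.
\end{theorem}

\begin{proof}
Let $\theta$ be such an isomorphism. It suffices to show that $\iota=\theta^{-1}$ is continuous. Take $I$ and $p$ from Theorem~\ref{T:separating}, with vertex sets $U$ and $W$. There is a topological direct sum decomposition
\[
 \T=\T(1-p)\oplus Ap\oplus(1-P_U)(Jp)\oplus\bigoplus_{u\in U,\,w\in W}N_{u,w}.
\]
Since $S(\iota)=\iota(S)$, the maps $t\mapsto\iota(t)-\iota(t)\iota(p)$ and $t\mapsto\iota(f)\iota(t)$, for $f\in I$, are continuous. So $\iota$ is continuous on $\T(1-p)$. By factoring null sequences, we see that it is also continuous on $I\T p=(1-P_U)(\T p)$.

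It remains to consider the spaces $N_{u,w}$. Write $v'\prec v$ if there is a path of positive length from $v'$ to $v$. As $U$ and $W$ are finite and acyclic, we may assume inductively that $\iota$ is continuous on $N_{u',w}$ for $u'\prec u$ in $U$, and on $N_{u,w'}$ for $w\prec w'$ in $W$. Then $\iota$ is continuous on the closed subspaces
\[
 Y_1=J(1-p)+\sum_{w\prec w'}N_{u,w'} \qand Y_2=(1-P_U)(Jp_w)+\sum_{u'\prec u}N_{u',w}.
\]
Let $a\in J$ and $b\in Jp_w$, and put $\beta(a,b)=P_u(ab)$. For $u'\in U$ we have $P_u(aP_{u'}b)=0$ unless $u'\prec u$. So $b$ can be replaced by an element of $Y_2$ without changing $\beta(a,b)$. For $w'\in W$ we have $P_u(ap_{w'}b)=P_u(ap_{w'})\,b$, and $p_{w'}b=0$ unless $w\prec w'$. So $a$ can then be replaced by an element of $Y_1$. Hence $\beta(Y_1\times Y_2)$ spans $D_{u,w}$.

Choose $f\in A$ with $\pi_u(f)=1$ and $\pi_v(f)=0$ for the other $v\in U$. Then
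\[
 \iota\beta(a,b)=\iota(f)\iota(a)\iota(b)-\iota\big((1-P_U)(fab)\big),
\]
so $\iota\beta$ is bounded on $Y_1\times Y_2$. By Lemma~\ref{L:analytic}(1), $\iota$ is bounded on $D_{u,w}$. This subspace is closed and has finite codimension in $N_{u,w}$, so the induction is complete.
\end{proof}

The proof of Corollary~\ref{C:epi} shows that there are no wild pairs in the cases listed there. Here is another such case, which includes all unital multivariable C*-dynamical systems and all topological graphs with proper range map.

\begin{proposition}\label{P:compact}
If $A$ acts on $X$ by compact operators, then $X$ has no wild pair.
\end{proposition}

\begin{proof}
Let $u$ be terminal and $w$ initial, and choose $f\in A$ with $\pi_u(f)=1$. Approximating the action of $f$ on $X$ by a finite rank operator, we find $k=\sum_{i=1}^nx_iy_i^*$, with $x_i,y_i\in X$, such that $f-k$ has norm less than $1$ on $Jp_w=X\otimes_A\T p_w$. Then $P_uk$ is invertible on $N_{u,w}$. Therefore
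\[
 N_{u,w}\subset\sum_{i}P_u(x_i\T p_w)\subset\sum_iP_u(x_iAp_w)+D_{u,w}. \qedhere
\]
\end{proof}

For graphs with finitely many vertices, the wild pairs have a simple description. Call an edge \emph{thick} if infinitely many edges have the same source and range as it does.

\begin{proposition}\label{P:finite}
Suppose that $E^0$ is finite, $u$ is terminal and $w$ is initial. Then $(u,w)$ is wild if and only if there is a path $e_1\cdots e_n$ from $w$ to $u$ such that $e_1$ is thick, and either $e_n$ is thick or $r(e_n)$ lies on a cycle.
\end{proposition}

\begin{proof}
Suppose that there is no such path. Then $uE^1w$ is finite. If a vertex $v$ lies on no cycle, then $\T\delta_v=\ell^2(E^*v)$, as in \eqref{E:hilbert}. Only finitely many edges are not thick. Hence every element of $P_u(J_2p_w)$ is a finite sum of products $\delta_eb$ and $a\delta_f$, where $a,b\in J$, the edges $e$ and $f$ are not thick, and $r(f)$ lies on no cycle. So the pair is not wild.

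Now suppose that there is such a path. The case $n=1$ is clear. For $n\ge2$ it is enough to find $g\in P_u(J_2p_w)\setminus D_{u,w}$. Let $\alpha=e_2\cdots e_{n-1}$, and let $d_1,d_2,\dots$ be the edges parallel to $e_1$. If $e_n$ is thick, with parallel edges $f_1,f_2,\dots$, then the matrix $[g(d_k\alpha f_l)]$ has finite rank for every $g\in D_{u,w}$. So any $g$ for which it has infinite rank will do.

Otherwise let $c$ be a cycle at $r(e_n)$ with no repeated vertices, and put
\[
 g_k(z)=\sum_{m\ge0}g(d_k\alpha c^me_n)z^m\in H^2 .
\]
Let $g=P_u(ab)$ with $a\in J$ and $b\in Jp_w$. We sort the factorizations of $d_k\alpha c^me_n$ according to the position of the cut in $\alpha$ or in $c$. This expresses $g_k$ as a combination of finitely many functions in $H^2$, which do not depend on $k$. The coefficients are constants and functions
\[
 h(z)=\sum_{i\ge0}a(d_k\alpha c^ic')z^i,\qquad\text{where } c=c'c'' \text{ and } |c'|>0 .
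\]
Each such $h$ lies in the disc algebra. To see this, for $|z|\le1$ represent $\T(E)_+$ contractively on $\bC^{|c|}$, by sending the vertices of $c$ to the diagonal matrix units, the edges of $c$ to $z$ times the corresponding matrix units, and all other vertices and edges to $0$. The element $\delta_{d_k\alpha}^*\big(a-\sum_{j<n}\Phi_j(a)\big)$ belongs to $J$, and $z^{|c'|}h(z^{|c|})$ is one of its matrix entries.

It follows that for $g\in D_{u,w}$, the functions $g_k$ lie in a finitely generated module over the disc algebra, and so are linearly dependent over it. Let $\Theta$ be a Blaschke product whose zeros accumulate at every point of the circle. Its powers are independent over the disc algebra, because the lowest nonzero coefficient in a relation would vanish at the zeros of $\Theta$. So we may take $g$ with $g_k=2^{-k}\Theta^k$.
\end{proof}

\begin{remark}
Wild pairs also occur when no edge is thick. For each $n\ge1$, take a vertex $v_n$ with $n$ edges from $w$ to $v_n$ and $n$ edges from $v_n$ to $u$. Then $N_{u,w}$ is the $\ell^2$-sum of the spaces $\bM_n$, and the elements of $D_{u,w}$ are sequences of bounded rank.

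The last corollary in Section~2 of the arXiv version of \cite{KK} asserts that a countable graph without loops is determined by the algebraic isomorphism class of its tensor algebra. The example \eqref{E:example} shows that a further hypothesis is needed there. The main theorems of \cite{KK} are not affected.
\end{remark}

\section{Identifying the base space}

In this section and the next, $\theta:\T(E)_+\to\T(F)_+$ is an algebraic isomorphism between the tensor algebras of two topological graphs.

A character $\chi$ of $\T(E)_+$ is contractive, and restricts to evaluation at a point $v$ on $\rC_0(E^0)$. We say that $\chi$ lies over $v$. By \eqref{E:functional}, its restriction to $\X(E)$ is given by a vector $z$ in the closed unit ball of $\ell^2(vE^1v)$. If $\|z\|<1$, then
\[
 \chi(t)=\sum_\beta z^\beta\,t(\beta),
\]
where $\beta$ runs over the paths composed of loops at $v$, including $v$ itself, and $z^\beta$ is the product of the corresponding coordinates of $z$. For $z=0$ we get the character $\chi^E_v(t)=t(v)$, whose kernel we denote by $\fm_v$.

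\begin{lemma}\label{L:base}
There is a homeomorphism $\sigma:F^0\to E^0$ such that $\chi\theta$ lies over $\sigma(v)$ whenever $\chi$ lies over $v$.
\end{lemma}

\begin{proof}
Let $\sigma(v)$ be the point under $\chi_v^F\theta$. Then $f\circ\sigma=\Phi_0\theta(f)$ for $f\in\rC_0(E^0)$, so $\sigma$ is continuous. Let $\chi$ lie over $v$, and let $f$ be real. Each $\chi\gamma_\lambda\theta$ is a character. So the analytic function $\lambda\mapsto\chi\gamma_\lambda\theta(f)$ is real, and hence constant on the closed disc. Comparing $\lambda=0$ and $\lambda=1$ shows that $\chi\theta$ lies over $\sigma(v)$. The same construction for $\theta^{-1}$ yields a continuous inverse of $\sigma$.
\end{proof}

From now on we identify the two base spaces by means of $\sigma$. Thus $\psi=\Phi_0\theta$ is a contractive homomorphism of $\T(E)_+$ onto $A=\rC_0(E^0)$, and it is the identity on $A$. Let $z_v\in\ell^2(vE^1v)$ be the vector of the character $\psi_v=\chi_v^F\theta$. The next lemma has a counterpart for complete isometries in \cite{KR}.

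\begin{lemma}\label{L:interior}
$\|z_v\|<1$ for every $v$.
\end{lemma}

\begin{proof}
Suppose that $\|z_v\|=1$, and choose $x\in\X(E)$ whose restriction to $E^1v$ is $\ol{z_v}$. Let $\chi=\chi_v^E\theta^{-1}$. The characters $\chi\gamma_\lambda\theta$ all lie over $v$, so $|\chi\gamma_\lambda\theta(x)|\le1$. This function of $\lambda$ equals $1$ at $\lambda=0$ and $0$ at $\lambda=1$, contrary to the maximum principle.
\end{proof}

Apply Theorem~\ref{T:separating} to $\theta$, and let $U$ and $W$ be the resulting finite sets of vertices. The elements of $S=S(\theta)$ are supported on paths from $W$ to $U$. Both sets are empty if $\theta$ is continuous.

\begin{lemma}\label{L:match}
The isomorphism $\theta^{-1}$ gives rise to the same sets $U$ and $W$. A pair $(u,w)\in U\times W$ is wild for $E$ if and only if it is wild for $F$. If it is not wild, then $|uE^1w|=|uF^1w|$.
\end{lemma}

\begin{proof}
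We claim that the characters vanishing on $L=\{t:tS=0\}$ are exactly the $\chi^F_u$ with $u\in U$. Since $L$ contains $I$ and some $J_n$, there are no others. Conversely, let $u\in U$ and $t\in L$. Choose $f\in A$ with $f(u)=1$ which vanishes on the rest of $U$. As $f\notin I$, there is a nonzero $y\in fS$, and it is supported on paths with range $u$. If $\mu$ is a shortest path with $y(\mu)\ne0$, then $0=(ty)(\mu)=t(u)y(\mu)$. This proves the claim. In the same way, the characters vanishing on the right annihilator of $S$ are the $\chi^F_w$ with $w\in W$.

These descriptions also apply to $S(\theta^{-1})=\theta^{-1}(S)$. By Lemma~\ref{L:base}, the sets of vertices agree, and $\chi^F_v\theta=\chi^E_v$ for $v\in U\cup W$. In view of \eqref{E:tame}, it now suffices to show that
\begin{equation}\label{E:intrinsic}
 N_{u,w}/D_{u,w}\;\cong\;(\fm_u\cap\fm_w)/\fm_u\fm_w .
\end{equation}
By Cohen's theorem, $\fm_u\fm_w$ contains $\fm_uA(1-p_w)=\fm_u(1-p_w)$. So the quotient on the right is unchanged if both ideals are multiplied on the right by $p_w$. Now $(\fm_u\cap\fm_w)p_w=Jp_w$, and
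\[
 \fm_u\fm_wp_w=(I_u+J)Jp_w=(1-P_u)(Jp_w)+JJp_w .
\]
This proves \eqref{E:intrinsic}.
\end{proof}

\section{Unitary equivalence}

The edges from $W$ to $U$ are isolated points of $E^1$, and they form a closed set. Let $\check E$ be the graph obtained by deleting them. Then
\begin{equation}\label{E:split}
 \X(E)=\X(\check E)\oplus\bigoplus_{u\in U,\,w\in W}\ell^2(uE^1w)
\end{equation}
as correspondences. Define $\check F$ in the same way.

\begin{lemma}\label{L:derivative}
There is a bounded bimodule map $V:\X(\check E)\to\X(\check F)$ with dense range, such that the induced maps $V_v:\ell^2(\check E^1v)\to\ell^2(\check F^1v)$ are all injective.
\end{lemma}

\begin{proof}
Let $\Psi:\T(F)_+\to\X(\check F)$ be the restriction to $\check F^1$. It annihilates $S$, so $\Psi\theta$ is continuous. Both $\Psi\theta$ and $\Psi\theta\psi$ satisfy the identity
\[
 d(tt')=\psi(t)\,d(t')+d(t)\,\psi(t').
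\]
Hence so does their difference $d=\Psi\theta-\Psi\theta\psi$, which is continuous and vanishes on $A$. In particular, $d$ is an $A$-bimodule map. It is surjective, because $d\theta^{-1}(y)=y$ for $y\in\X(\check F)$.

An element $x$ of the second summand in \eqref{E:split} satisfies $Ix=0$ and $x=xp$. No nonzero element of $\X(\check F)$ does so, and hence $d(x)=0$. Let $V$ be the restriction of $d$ to $\X(\check E)$. By the derivation identity, $d$ maps every product of elements of $\X(E)$ into the range of $V$. Therefore this range is dense.

Now let $x\in\X(\check E)$, and suppose that $Vx$ vanishes on $\check F^1v$. Fix $e\in\check E^1v$ and put $u=r(e)$, so that $(u,v)\notin U\times W$. We must show that $x(e)=0$. Define
\[
 \partial(t)=\sum_{\alpha,\beta}z_u^\alpha\,z_v^\beta\;t(\alpha e\beta)\qquad\text{for }t\in\T(E)_+,
\]
where $\alpha$ and $\beta$ run over the paths composed of loops at $u$ and at $v$, respectively. The terms with $|\alpha|=i$ and $|\beta|=j$ contribute at most $\|z_u\|^i\|z_v\|^j\|t\|$. So $\partial$ is bounded by Lemma~\ref{L:interior}. A factorization of $\alpha e\beta$ cuts it either to the left or to the right of the displayed edge $e$, and therefore
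\[
 \partial(tt')=\psi_u(t)\,\partial(t')+\partial(t)\,\psi_v(t').
\]
All of the paths involved run from $v$ to $u$. Hence $\partial$ annihilates $S(\theta^{-1})$, and $\partial'=\partial\theta^{-1}$ is continuous. It satisfies
\[
 \partial'(yy')=y(u)\,\partial'(y')+\partial'(y)\,y'(v).
\]
Thus $\partial'$ vanishes on $J_2$. By \eqref{E:functional}, its value at $y\in J$ depends only on the restriction of $y$ to $uF^1v$, which is a subset of $\check F^1v$. The element $y=\theta(x-\psi(x))$ belongs to $J$, and $\Psi(y)=Vx$. So
\[
 x(e)=\partial(x-\psi(x))=\partial'(y)=0. \qedhere
\]
\end{proof}

We do not know that $V$ is adjointable or bounded below. The next argument does not need either property.

\begin{lemma}\label{L:unitary}
$\X(\check E)$ and $\X(\check F)$ are unitarily equivalent over the common base space.
\end{lemma}

\begin{proof}
Choose a strictly positive $h\in\rC_0(\check E^1)$, and let $Lx=V(hx)$. This is a bimodule map with dense range. Multiplication by $h$ is compact, and the composite of $V$ with a rank one operator has rank one. Hence $L$ is compact, and in particular it is adjointable.

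Each $L_v$ is injective, so the range of $L^*$ restricts to a dense subspace of every fibre $\ell^2(\check E^1v)$. Thus, given $x$ and $\varepsilon>0$, each $v$ has a neighbourhood on which $\ip{x-y,x-y}<\varepsilon$ for some $y$ in the range of $L^*$. Patching these with a partition of unity on the compact set where $\ip{x,x}\ge\varepsilon$ shows that $L^*$ has dense range.

Since $L$ and $L^*$ have dense range, so does $|L|$. The map $|L|x\mapsto Lx$ preserves inner products, and so it extends to a unitary. Both $L$ and $|L|$ intertwine the left actions, and hence this unitary does too.
\end{proof}

\begin{definition}
Let $\Sigma$ be a finite, possibly empty, set of wild pairs for $E$. The \emph{saturation} $E^\Sigma$ is the topological graph obtained by adding countably infinitely many isolated edges from $w$ to $u$, for each $(u,w)\in\Sigma$. The new edges form a closed and open subset of its edge space.
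\end{definition}

\begin{theorem}\label{T:forward}
If $\T(E)_+$ and $\T(F)_+$ are algebraically isomorphic, then $E$ and $F$ have saturations with unitarily equivalent correspondences. If the isomorphism is continuous, then $\X(E)$ and $\X(F)$ are unitarily equivalent.
\end{theorem}

\begin{proof}
Let $\Sigma$ consist of the wild pairs in $U\times W$. By Lemma~\ref{L:match}, this set is the same for both graphs, and $E^\Sigma$ and $F^\Sigma$ have equally many edges from $w$ to $u$ for every $(u,w)\in U\times W$. The correspondence $\ell^2(uE^1w)$ depends only on $u$, $w$ and the number of edges. So the first statement follows from \eqref{E:split} and Lemma~\ref{L:unitary}. For a continuous isomorphism, $\Sigma$ is empty.
\end{proof}

\section{The converse}

We now show that edges added at a wild pair do not change the algebraic isomorphism class. This holds for arbitrary correspondences. The main step concerns two acyclic graphs only.

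Let $\Gamma$ and $\Delta$ be acyclic graphs with finitely many vertices and countably many edges. Suppose that every vertex of $\Gamma$ can be reached from a vertex $u$, and that a vertex $w$ can be reached from every vertex of $\Delta$. Let $\cP=\ell^2(\Gamma^*)$ and $\cQ=\ell^2(\Delta^*)$, with the convolution product. By \eqref{E:hilbert}, these are the tensor algebras under equivalent norms. Let $\cP_+$ and $\cQ_+$ be the nilpotent ideals of functions vanishing at the vertices.

Choose a subset of $\bigcup_{v,v'}\delta_v\cP_+\delta_{v'}$ which maps bijectively onto a Hamel basis of $\cP_+/\cP_+\cP_+$, and call its elements \emph{arrows}. Each arrow has a range $v$ and a source $v'$. A \emph{word} is a vertex or a composable sequence of arrows. By nilpotence, the products of the words span $\cP$. Make a similar choice for $\cQ$. The next lemma shows that finitely many arrows behave much like distinct edges.

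\begin{lemma}\label{L:arrows}
Let $\alpha_1,\dots,\alpha_k$ be distinct arrows in $\cP$, with sources $v_1,\dots,v_k$. For each vertex $v$, the map
\[
 \Lambda_v:\bigoplus_{j=1}^k\delta_{v_j}\cP\delta_v\to\cP\delta_v,\qquad (t_j)\mapsto\sum_j\alpha_jt_j,
\]
is bounded below.
\end{lemma}

\begin{proof}
Use induction on the length of the longest path with source $v$. Splitting off the rightmost edge gives
\[
 \cP_+\delta_v=\bigoplus_{v'}\cP\delta_{v'}\otimes\ell^2(v'\Gamma^1v).
\]
On the closed subspace where all $t_j$ lie in $\cP_+$, the map $\Lambda_v$ is therefore a finite direct sum of maps $\Lambda_{v'}\otimes1$. So it is bounded below there by induction. This subspace has finite codimension, and hence $\Lambda_v$ has closed range.

Suppose that $\sum_j\alpha_jt_j=0$. Write $t_j=c_j\delta_v+t_j'$ with $t_j'\in\cP_+$, where $c_j=0$ unless $v_j=v$. Then $\sum_jc_j\alpha_j\in\cP_+\cP_+$, so all $c_j$ vanish. By the previous paragraph, all $t_j$ vanish. Thus $\Lambda_v$ is injective as well.
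\end{proof}

For a separable Hilbert space $B$, consider the $\cP$--$\cQ$ bimodule
\[
 G(B)=\ell^2(\Gamma^*u)\otimes B\otimes\ell^2(w\Delta^*),
\]
formed with Hilbert space tensor products. The \emph{slices} of $g\in G(B)$ are the vectors $(\xi^*\otimes1\otimes\eta^*)g\in B$, for $\xi\in\ell^2(\Gamma^*u)$ and $\eta\in\ell^2(w\Delta^*)$. For a linear subspace $D\subset B$, let $R(D)$ consist of the elements all of whose slices lie in $D$. It is invariant under all bounded operators on the first and third factors. In particular, it is a sub-bimodule.

\begin{lemma}\label{L:free}
Let $B\subset B'$ be separable Hilbert spaces, possibly equal, and let $D$ be a subspace of codimension $\fc$ in $B$. Then there is an unbounded bimodule isomorphism of $G(B)$ onto $G(B')$ which is the identity on $R(D)$.
\end{lemma}

\begin{proof}
Write $G=G(B)$ and $R=R(D)$. Note that $R$ is the same whether it is formed in $G(B)$ or in $G(B')$. For vertices $v$ of $\Gamma$ and $v'$ of $\Delta$, choose a set $\Omega_{v,v'}\subset\delta_vG\delta_{v'}$ so that the union $\Omega$ of these sets is a Hamel basis of $G$ modulo $R+\cP_+G+G\cQ_+$.

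\smallskip
\emph{Step 1. The products $\omega g\omega'$, where $g\in\Omega_{v,v'}$, $\omega$ is a word with source $v$, and $\omega'$ is a word with range $v'$, form a basis of $G$ modulo $R$.}

They span $G$ modulo $R$ because $\cP_+$ and $\cQ_+$ are nilpotent. For independence we prove a one-sided statement. Let $M\subset G$ be a subspace invariant under all bounded operators on the first factor. Suppose that elements $g_i\in\delta_{v_i}G$ are independent modulo $M+\cP_+G$. We claim that the products $\omega g_i$, where $\omega$ is a word with source $v_i$, are independent modulo $M$.

Take a linear combination of them which lies in $M$, and use induction on the length of the longest word in it. The coefficients of the words of length zero vanish by hypothesis. Grouping the other terms by their leftmost arrow gives $\sum_j\alpha_jy_j\in M$, where $y_j$ is a combination involving shorter words. By Lemma~\ref{L:arrows}, $\Lambda_u$ has a bounded left inverse. Its components are bounded operators on $\ell^2(\Gamma^*u)$, and applying them to the first factor shows that each $y_j$ lies in $M$. The claim follows by induction.

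There is a symmetric statement on the right. Apply it with $M=R+\cP_+G$, which is invariant under bounded operators on the third factor. It shows that the products $g\omega'$ are independent modulo $R+\cP_+G$. The claim, with $M=R$, then completes Step~1.

\smallskip
Call a vertex $v$ of $\Gamma$ \emph{heavy} if $v=u$ or $v$ receives infinitely many edges. Call a vertex $v'$ of $\Delta$ heavy if $v'=w$ or $v'$ emits infinitely many edges.

\smallskip
\emph{Step 2. The set $\Omega_{v,v'}$ has cardinality $\fc$ if $v$ and $v'$ are both heavy, and is empty otherwise.}

If $v\neq u$ receives only the edges $e_1,\dots,e_k$, then $\delta_vG=\sum_i\delta_{e_i}G\subset\cP_+G$. The case where $v'$ is not heavy is similar. For $(v,v')=(u,w)$, the set $\Omega_{v,v'}$ is a basis of $B$ modulo $D$.

Consider any other heavy pair. If $v=u$, let $\mu_k=u$ for all $k\ge1$. Otherwise choose distinct edges $e_k$ with range $v$ and a common source, choose a path $\mu$ from $u$ to this source, and let $\mu_k=e_k\mu$. In the same way define $\nu_l\in w\Delta^*v'$, either as $\nu_l=w$, or as $\nu_l=\nu f_l$ with distinct edges $f_l$. To $g\in G$ we associate the matrix with entries
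\[
 (\delta_{\mu_k}^*\otimes1\otimes\delta_{\nu_l}^*)g+D\;\in\;B/D .
\]
This matrix is zero for $g\in R$. For $g\in\cP_+G$, it is zero if $v=u$. Otherwise it is a finite sum of matrices $[c_ky_l]$ with $c_k\in\bC$ and $y_l\in B/D$, because $\mu$ has only finitely many factorizations. For $g\in G\cQ_+$, it is zero if $v'=w$, and otherwise it is a finite sum of matrices $[c_ly_k]$.

Choose vectors $b_{ik}\in B$, for $i$ in a set of cardinality $\fc$ and $k\ge1$, which are independent modulo $D$ and satisfy $\|b_{ik}\|\le2^{-k}$. Put
\[
 g_i=\sum_{k\ge1}\delta_{\mu_k}\otimes b_{ik}\otimes\delta_{\nu_k}.
\]
A nontrivial linear combination $g$ of these elements has the same form, with vectors $b_k$ which are independent modulo $D$. Suppose that $g$ belongs to $R+\cP_+G+G\cQ_+$. If $v'=w$, then the entries of each column of its matrix span a finite dimensional space. But these entries are the cosets $b_k+D$, a contradiction. If $v=u$, we argue with rows. In the remaining case, the matrix is diagonal. Apply a linear functional on $B/D$ which takes the value $1$ on every $b_k+D$. This exhibits the infinite identity matrix as a matrix of finite rank, which is absurd. So $|\Omega_{v,v'}|\ge\fc$, and equality holds because $G$ has cardinality $\fc$.

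\smallskip
Both steps also apply to $G(B')$. So we can choose bijections $g\mapsto g'$ from the sets $\Omega_{v,v'}$ onto the corresponding sets for $G(B')$. After rescaling countably many of the $g'$, we may assume that $\|g'\|/\|g\|$ is unbounded. Define a linear bijection to be the identity on $R$ and to send $\omega g\omega'$ to $\omega g'\omega'$. It commutes with multiplication by vertices and arrows on either side. As these generate $\cP$ and $\cQ$ algebraically, it is a bimodule map.
\end{proof}

Now let $(u,w)$ be a wild pair for $X$. Let $U$ be the set of vertices which can be reached from $u$, and let $W$ be the set of vertices from which $w$ can be reached. They determine a terminal ideal $I$ and an initial projection $p$, with graphs $\Gamma$ and $\Delta$ as above. The sets $U$ and $W$ are disjoint. Otherwise $w$ would lie in $U$, and then $N_{u,w}\ne0$ would produce a cycle in $\Gamma$. In particular, $p\in I$.

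Fix a minimal projection $q\in Ap_w$. The representation of $A$ on $N_{u,w}q$ is a multiple of $\pi_u$, and $D_{u,w}q$ is an invariant subspace. So we can write
\[
 N_{u,w}q=\bC^{m(u)}\otimes B \qand D_{u,w}q=\bC^{m(u)}\otimes D,
\]
where $D$ has codimension $\fc$ in the Hilbert space $B$. Let
\[
 H=\F(X)\otimes_{\pi_u}\bC^{m(u)} \qand K=q\T\subset\T p .
\]
The formula
\[
 (x\otimes\xi)\otimes b\otimes\eta\;\mapsto\;x\,(\xi\otimes b)\,\eta
\]
defines an isometry of $H\otimes B\otimes K$ into $\T p$. Indeed, by \eqref{E:hilbert} we have $(y\eta,y'\eta')=(y,y')(\eta,\eta')$ for $y,y'\in\T q$. Moreover, for $n,n'\in N_{u,w}q$, $x\in X^i$ and $x'\in X^j$, the inner product $(xn,x'n')$ equals $(n,\ip{x,x'}n')$ if $i=j$. It vanishes if $i\ne j$, because $\Gamma$ has no cycles.

The range $G$ of this isometry is the closed ideal generated by $N_{u,w}$. Since $G=Gp$ and $IG=0$, we have $GG=0$. The algebra $\T$ acts on the left through $H$, and on the right through $K$. By \eqref{E:blocks} and its analogue for $p$,
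\begin{equation}\label{E:amplify}
 G=\bigoplus_{v\in U,\,v'\in W}\bM_{m(v),m(v')}\otimes\delta_vG(B)\delta_{v'},
\end{equation}
and $\T$ acts on the left by matrices over $\cP$ and on the right by matrices over $\cQ$. (For a topological graph, $G=G(B)$ is the $\ell^2$ space of the paths which pass through both $w$ and $u$.)

Let $C=\{t\in\T:tp\perp G\}$. This is a closed complement of $G$ which contains $A$ and is invariant under every $\Phi_n$. It need not be a subalgebra, but the failure is controlled by $D$.

\begin{lemma}\label{L:cocycle}
If $a,b\in C$, then the component of $ab$ in $G$ has all of its matrix entries in $R(D)$.
\end{lemma}

\begin{proof}
We must show that the slices of this component by vectors of $H$ and $K$ lie in $D$. Only finitely many degrees occur in $H$ and $K$. So it suffices to consider vectors $x\otimes\xi$ with $x\in X^i$, and $\eta\in qX^j$. Let $\rho:\T q\to\T p$ be right multiplication by $\eta$, and put
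\[
 \kappa(t)=P_u\,x^*\rho^*(tp).
\]
On $\T p$ this is the adjoint of the map $n\mapsto xn\eta$ from $N_{u,w}q$ into $G$. Hence the slice in question is $(\xi^*\otimes1)\kappa(ab)$, and we need $\kappa(ab)\in D_{u,w}q$.

Write $a=a_0+a_1$ and $b=b_0+b_1$, where $a_0=\sum_{k\le i}\Phi_k(a)$ and $b_0=\sum_{k\le j}\Phi_k(b)$. Then $ab=a_0b+a_1b_0+a_1b_1$. Since $a_0^*x\in\T$ and $b\in C$, we have
\[
 (xn\eta,\,a_0bp)=(a_0^*xn\eta,\,bp)=0\qquad\text{for }n\in N_{u,w}q .
\]
So $\kappa(a_0b)=0$.

Next we show that $(xn\eta,a_1b_0p)=0$. By linearity and continuity, we may replace $a_1$ by a homogeneous $c\in C$, and $b_0$ by $y\in X^k$ with $k\le j$. We may also assume that $n$ is homogeneous, and that $\eta=\eta'\eta''$ with $\eta'\in qX^{j-k}$ and $\eta''\in X^k$. Put $g=xn\eta'\in G$. The inner product is zero unless $g$ and $c$ have the same degree, and then it equals $\Tr\ip{\eta'',\ip{g,c}yp}$. Now $\ip{g,c}\in Ap$, and $\Tr(f^*\ip{g,c})=(gf,cp)=0$ for all $f\in Ap$. So $\ip{g,c}=0$. Hence $\kappa(a_1b_0)=0$.

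Finally, on $X^lq=X^l\otimes_AAq$ the map $\rho$ is $1\otimes\rho_0$, for a left module map $\rho_0:Aq\to X^jp$. So $\rho^*$ is $1\otimes\rho_0^*$ on $X^{l+j}p$, and it commutes with left multiplications on elements of $J_jp$. Therefore
\[
 \kappa(a_1b_1)=P_u\big((x^*a_1)\,\rho^*(b_1p)\big).
\]
Here $x^*a_1\in J$ and $\rho^*(b_1p)\in Jq$. So this element belongs to $D_{u,w}q$.
\end{proof}

Let $Z=\bM_{m(u),m(w)}\otimes\ell^2$. We regard it as a correspondence over $A$, with left action through $\pi_u$ and inner product in $Ap_w\cong\bM_{m(w)}$. For a topological graph, $\X(E)\oplus Z$ is the correspondence of the saturation at $(u,w)$.

\begin{theorem}\label{T:absorb}
Let $(u,w)$ be a wild pair for $X$, and let $X'$ be either $X$ or $X\oplus Z$. Then there is a discontinuous isomorphism $\theta$ of $\T(X)_+$ onto $\T(X')_+$ with $\Phi_0\theta=\Phi_0$.
\end{theorem}

\begin{proof}
Suppose that $X'=X\oplus Z$. As $IZ=0$, $Z=Zp$ and $p\in I$, the objects $I$, $p$, $\Gamma$, $\Delta$, $H$ and $K$ are the same for $X'$ as for $X$. By the universal property, the inclusion $X\to X'$ and the projection $X'\to X$ exhibit $\T$ as a retract of $\T(X')_+$. Since $ZX^kZ=0$ for all $k$, the kernel of the retraction is the closed span of the spaces $X^iZX^j$. Of these, only $Z$ itself contributes to $N_{u,w}$, because $\Gamma$ and $\Delta$ have no cycles. So $B$ is replaced by $B'=B\oplus\ell^2$, and the kernel is $H\otimes\ell^2\otimes K$. Therefore
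\[
 \T(X')_+=C\oplus G',\qquad\text{where } G'=H\otimes B'\otimes K \text{ and } G'G'=0 .
\]
If $X'=X$, the same holds with $B'=B$.

Apply the map of Lemma~\ref{L:free} to the matrix entries in \eqref{E:amplify}. This gives an unbounded $\T$-bimodule isomorphism $\varphi:G\to G'$. Define $\theta(a+g)=a+\varphi(g)$ for $a\in C$ and $g\in G$. By Lemma~\ref{L:cocycle}, $\theta(ab)=ab$ for $a,b\in C$. Hence for $g,h\in G$,
\[
 \theta\big((a+g)(b+h)\big)=ab+a\varphi(h)+\varphi(g)b=\theta(a+g)\,\theta(b+h).
\]
So $\theta$ is a discontinuous isomorphism. It preserves $\Phi_0$, which vanishes on $G$ and $G'$.
\end{proof}

Together with Theorem~\ref{T:continuity}, this proves our first main result.

\begin{theorem}\label{T:criterion}
Let $X$ be a separable nondegenerate C*-correspondence over a separable C*-algebra. The following are equivalent:
\begin{enumerate}[\em(i)]
\item every isomorphism of a Banach algebra onto $\T(X)_+$ is continuous,
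\item every automorphism of $\T(X)_+$ is continuous,
\item $X$ has no wild pair.
\end{enumerate}
\end{theorem}

We can also complete the classification.

\begin{theorem}\label{T:main}
Let $E$ and $F$ be second countable topological graphs. The following are equivalent:
\begin{enumerate}[\em(i)]
\item $\T(E)_+$ and $\T(F)_+$ are isomorphic as complex algebras,
\item there are finite sets $\Sigma$ and $\Sigma'$ of wild pairs for $E$ and $F$ such that $\X(E^\Sigma)$ and $\X(F^{\Sigma'})$ are unitarily equivalent,
\item there are such sets for which $\T(E^\Sigma)_+$ and $\T(F^{\Sigma'})_+$ are completely isometrically isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:forward} shows that (i) implies (ii), and (ii) clearly implies (iii). To deduce (i) from (iii), we check that $\T(E)_+\cong\T(E^\Sigma)_+$. Saturate the pairs in $\Sigma$ one at a time, using Theorem~\ref{T:absorb}. A wild pair is already joined by a path, so the terminal and initial vertices do not change. The isomorphism at each stage preserves every ideal $\fm_v$. By \eqref{E:intrinsic}, the remaining pairs are still wild, and the process can be continued.
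\end{proof}

\begin{corollary}
Let $E$ and $F$ be second countable topological graphs, and suppose that $E$ has no wild pair. This holds if $r_E$ is proper, if $r_E$ has dense range, if $s_E$ is surjective, or if $E^0$ has no isolated points. Then the following are equivalent:
\begin{enumerate}[\em(i)]
\item $\T(E)_+$ and $\T(F)_+$ are isomorphic as complex algebras,
\item $\X(E)$ and $\X(F)$ are unitarily equivalent,
\item there is a completely isometric isomorphism of $\T(E)_+$ onto $\T(F)_+$.
\end{enumerate}
\end{corollary}

\begin{proof}
The listed conditions exclude wild pairs by Proposition~\ref{P:compact} and the proof of Corollary~\ref{C:epi}. An isomorphism of $\T(F)_+$ onto $\T(E)_+$ is continuous by Theorem~\ref{T:continuity}. So (i) implies (ii) by Theorem~\ref{T:forward}. The other implications are immediate.
\end{proof}

\end{document}
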